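\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\ltR}{<_{\mathcal R}}
\newcommand{\ltL}{<_{\mathcal L}}

\begin{document}

\title[Unique factorization and the bideterministic product]
{A counting proof of unique factorization over pseudovarieties closed
  under bideterministic product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Costa and Escada proved that, over a semigroup pseudovariety closed
  under bideterministic product, a pseudoword has at most one suitably
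  reduced factorization into words and products of regular elements.
  We give a short proof, which places two such factorizations on a
  single finite word and counts letters. We also give a direct proof
  of their characterization of the subpseudovarieties of $\pv{DS}$
  that are closed under bideterministic product.
\end{abstract}

\maketitle

\section{Introduction}

Every pseudovariety of semigroups can be defined by
pseudoidentities~\cite{Reiterman}, and one may ask how the closure
properties of its languages are reflected in their shape. Costa and
Escada~\cite{CE} studied this question for the bideterministic product
of Pin and Th\'erien~\cite{PT}. They showed that a pseudovariety
between $\pv{Sl}$ and $\pv{DS}$ is closed under this product exactly
when it is definable by pseudoidentities whose sides are products of
regular pseudowords. Behind this equivalence is their main result, a
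uniqueness theorem for factorizations which holds over every
pseudovariety closed under bideterministic
product~\cite[Theorem~7.2]{CE}. It is modeled on the uniqueness of
$\pv J$-reduced factorizations~\cite{AA,Almeida}.

The purpose of this note is to give a simpler proof of that result,
which appears below as Theorem~\ref{t:main}. The proof in~\cite{CE}
shows that multiplication is open at the so-called good
factorizations, and deduces a weak form of equidivisibility. It then
shows that products of regular elements have no good factorizations,
passes from ``short breaks'' to ``long breaks'' by one induction, and
matches the two factorizations piece by piece by another.

We replace these steps by a count. From one factorization we build a
language, and from the other a word of that language. The word is then
factorized in two ways. By pumping, each explicit letter of the first
factorization must fall on an explicit letter of the second. If we
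start from the factorization with at least as many explicit letters as
the other, then the two must coincide. The argument uses only the
definition of the bideterministic product and the most basic
properties of free profinite semigroups.

Several ingredients have antecedents. The pumping step,
Lemma~\ref{l:pump}, is a version for languages of the fact that
regular elements have no good factorizations. That fact is proved
in~\cite[Corollary~5.2]{CE}, also by doubling a regular factor, and is
traced there to the proof of~\cite[Theorem~2.6]{PT}. Our use of prefix
codes and of their products follows~\cite[Lemma~4.4 and
Remark~2.6]{CE}, and the absorption of a letter in the proof of
Theorem~\ref{t:basis} comes from~\cite[Proposition~6.10]{CE}. Testing
a factorization against a language of the same shape is a familiar
method for $\pv J$ and related pseudovarieties~\cite{Almeida,AW}. Our
contribution is the count, which treats all the letters at once.

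Section~\ref{s:prelim} fixes notation. Section~\ref{s:pump} contains
the pumping lemma and Section~\ref{s:unique} the uniqueness theorem.
In Section~\ref{s:bases} we derive the characterization inside
$\pv{DS}$, without using the Pin--Th\'erien expansion. No result
of~\cite{CE} or~\cite{PT} is assumed.

\section{Preliminaries}\label{s:prelim}

Our general reference is~\cite{Almeida}. Alphabets are finite. For a
semigroup $S$, we denote by $S^I$ the result of adjoining a new
identity $1$, and we extend homomorphisms by $1\mapsto1$. For
$s\in S^I$ and $a\in S$, the strict Green inequalities are given by
\[
  sa\ltR s\iff s\notin saS^I,
  \qquad
  as\ltL s\iff s\notin S^Ias.
\]
Both hold when $s=1$. An element $s$ of $S$ is \emph{regular} if
$s\in sSs$, and \emph{multiregular} if it is a product of one or more
regular elements. Homomorphisms preserve both properties.

\subsection{Free pro-$\pv V$ semigroups}

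Let $\pv V$ be a pseudovariety of semigroups, and let $\Om AV$ be the
free pro-$\pv V$ semigroup on $A$. We regard $(\Om AV)^I$ as a compact
monoid in which $1$ is isolated, and we evaluate words in it in the
natural way. The pseudovariety of all finite semigroups is $\pv S$.
The elements of $\Om AS$ are called \emph{pseudowords}, and
$[\pi]_{\pv V}$ is the image in $\Om AV$ of the pseudoword $\pi$. Thus
$\pv V\models\pi=\rho$ means that $[\pi]_{\pv V}=[\rho]_{\pv V}$.

By a \emph{$\pv V$-quotient} we mean a continuous homomorphism
$\varphi$ from $\Om AV$ onto a member $S$ of $\pv V$. Since words are
dense, every element of $S$ is the image of a nonempty word. A
language $L\subseteq A^+$ is \emph{$\pv V$-recognizable} if some
$\pv V$-quotient $\varphi$ \emph{recognizes} it, in the sense that
$\varphi(w)$ determines whether a word $w$ belongs to $L$. We say that
$\psi$ \emph{refines} $\varphi$ if $\psi(x)=\psi(y)$ implies
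$\varphi(x)=\varphi(y)$.

Any finitely many $\pv V$-quotients have a common refinement, and
$\pv V$-quotients separate points. By compactness, they also separate
points from closed sets: if $C\subseteq(\Om AV)^I$ is closed and
$x\notin C$, then $\varphi(x)\notin\varphi(C)$ for some
$\pv V$-quotient $\varphi$, and hence for all its refinements.

\subsection{Marked products}

A language is a \emph{prefix code} if none of its words is a proper
prefix of another. \emph{Suffix codes} are defined dually. Each of
these two classes is closed under product.

\begin{Defi}
  Let $P,Q\subseteq A^*$ and $a\in A$. The product $PaQ$ is
  \emph{bideterministic} if $Pa$ is a prefix code and $aQ$ is a suffix
  code. A semigroup pseudovariety $\pv V$ is \emph{closed under
  bideterministic product} if every such product is
  $\pv V$-recognizable, provided that each of $P$ and $Q$ is
  $\pv V$-recognizable or equal to $\{1\}$.
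\end{Defi}

\begin{Lemma}\label{l:iterate}
  Let $L=K_0a_1K_1\cdots a_kK_k$, where $a_i\in A$ and
  $K_i\subseteq A^*$. Suppose that $K_{i-1}a_i$ is a prefix code and
  $a_iK_i$ is a suffix code, for $1\le i\le k$.
  \begin{enumerate}
  \item\label{i:each} For $1\le i\le k$, the product
    $L=(K_0a_1\cdots K_{i-1})\,a_i\,(K_i\cdots a_kK_k)$ is
    bideterministic.
  \item\label{i:rec} If $\pv V$ is closed under bideterministic
    product and each $K_i$ is $\pv V$-recognizable or equal to
    $\{1\}$, then so is $L$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The language $K_0a_1\cdots K_{i-1}a_i$ is a product of prefix codes,
  and $a_iK_i\cdots a_kK_k$ is a product of suffix codes. This
  gives~\eqref{i:each}. Each product
  $(K_0a_1\cdots K_{i-1})\,a_i\,K_i$ is bideterministic as well,
  so~\eqref{i:rec} follows by appending one factor $a_iK_i$ at a time.
\end{proof}

\section{Regular factors and marked letters}\label{s:pump}

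Given an onto homomorphism $\psi\colon A^+\to T$, call a nonempty word
\emph{$\psi$-regular} if its image is regular in $T$. Every
multiregular element of $T$ is the image of a concatenation of
$\psi$-regular words.

\begin{Lemma}\label{l:pump}
  Let $\psi\colon A^+\to T$ be an onto homomorphism recognizing a
  bideterministic product $PaQ$, and let $p\in P$ and $q\in Q$. Then
  no occurrence of a $\psi$-regular factor in the word $paq$ contains
  the displayed letter~$a$.
\end{Lemma}

\begin{proof}
  Suppose that $paq=xry$, where $r$ is $\psi$-regular and contains the
  displayed letter. Then $xr$ begins with $pa$, and $ry$ ends with
  $aq$. Choose a word $s$ with $\psi(rsr)=\psi(r)$. The word
  $w=xrsry$ has the same image as $paq$, so $w=p'aq'$ with $p'\in P$
  and $q'\in Q$. Now $w$ begins with $pa$ and $Pa$ is a prefix code,
  so $p'=p$. Dually, $q'=q$. Hence $w=paq$, which is impossible
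  because $w$ is longer than $paq$.
\end{proof}

\section{Uniqueness of organized factorizations}\label{s:unique}

It is convenient to display the explicit letters of a factorization
one at a time.

\begin{Defi}
  A \emph{marked factorization} of $x\in\Om AV$ is an expression
  \[
    x=x_0a_1x_1\cdots a_kx_k\qquad(k\ge0)
  \]
  in which each $a_i$ is a letter and each \emph{block} $x_i$ is
  either $1$ or a multiregular element of $\Om AV$. It is
  \emph{reduced} if $x_{i-1}a_i\ltR x_{i-1}$ and $a_ix_i\ltL x_i$ for
  $1\le i\le k$.
\end{Defi}

\begin{Prop}\label{p:unique}
  If $\pv V$ is closed under bideterministic product, then each
  element of $\Om AV$ has at most one reduced marked factorization.
\end{Prop}

\begin{proof}
  Consider two reduced marked factorizations
  \[
    x=x_0a_1x_1\cdots a_kx_k=y_0b_1y_1\cdots b_ly_l,
  \]
  named so that $k\ge l$. Put $F=(\Om AV)^I$.

  \smallskip
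  \emph{The language.} The sets $x_{i-1}a_iF$ and $Fa_ix_i$ are
  compact and, by hypothesis, do not contain $x_{i-1}$ and $x_i$,
  respectively. Hence there is a $\pv V$-quotient $\varphi$ which is
  injective on the finite set $\{x_0,\dots,x_k,y_0,\dots,y_l\}$ and
  satisfies
  \begin{equation}\label{eq:sep}
    \varphi(x_{i-1})\notin\varphi(x_{i-1}a_iF),
    \qquad
    \varphi(x_i)\notin\varphi(Fa_ix_i)
    \qquad(1\le i\le k).
  \end{equation}
  The language $K_i=\{z\in A^*:\varphi(z)=\varphi(x_i)\}$ is $\{1\}$
  if $x_i=1$, and is $\pv V$-recognizable otherwise.
  By~\eqref{eq:sep}, no word of $K_{i-1}$ has a prefix in
  $K_{i-1}a_i$, so $K_{i-1}a_i$ is a prefix code. Dually, $a_iK_i$ is
  a suffix code. By Lemma~\ref{l:iterate}\eqref{i:rec}, the language
  \[
    L=K_0a_1K_1\cdots a_kK_k\subseteq A^+
  \]
  is recognized by a $\pv V$-quotient $\psi$, which we may take to
  refine $\varphi$.

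  \smallskip
  \emph{The word.} For each $j$, choose a possibly empty concatenation
  $w_j$ of $\psi$-regular words such that $\psi(w_j)=\psi(y_j)$. The
  word $w=w_0b_1w_1\cdots b_lw_l$ satisfies $\psi(w)=\psi(x)$. Some
  word of $L$ also has image $\psi(x)$: in the first factorization,
  replace each $x_i$ by a word with the same image under $\psi$, which
  lies in $K_i$ because $\psi$ refines $\varphi$. Therefore $w\in L$,
  and we have an equality of words
  \begin{equation}\label{eq:word}
    z_0a_1z_1\cdots a_kz_k=w_0b_1w_1\cdots b_lw_l
    \qquad\text{with }z_i\in K_i.
  \end{equation}

  \smallskip
  \emph{The count.} By Lemmas~\ref{l:iterate}\eqref{i:each}
  and~\ref{l:pump}, none of the displayed letters $a_i$
  in~\eqref{eq:word} lies inside one of the factors $w_j$. So the $k$
  positions of the $a_i$ are among the $l$ positions of the $b_j$.
  Since $k\ge l$, the two sets of positions are equal. Thus $k=l$, and
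  $a_i=b_i$ and $z_i=w_i$ for all $i$. It follows that
  $\varphi(x_i)=\varphi(w_i)=\varphi(y_i)$, and so $x_i=y_i$ by the
  choice of $\varphi$.
\end{proof}

It remains to restate this in the terminology of~\cite{CE}.

\begin{Defi}
  Consider a factorization $\pi=u_0\pi_1u_1\cdots\pi_nu_n$ of a
  pseudoword, where $n\ge0$, $u_0,u_n\in A^*$,
  $u_1,\dots,u_{n-1}\in A^+$ and $\pi_i\in\Om AS\setminus A^+$. It is
  \emph{multiregularly organized in $\pv V$} if every
  $[\pi_i]_{\pv V}$ is multiregular. It has \emph{short
  $\pv V$-breaks} if, for $1\le i\le n$ and $a\in A$,
  \begin{enumerate}
  \item $[\pi_ia]_{\pv V}\ltR[\pi_i]_{\pv V}$ whenever $u_i$ begins
    with $a$;
  \item $[a\pi_i]_{\pv V}\ltL[\pi_i]_{\pv V}$ whenever $u_{i-1}$ ends
    with $a$.
  \end{enumerate}
\end{Defi}

\begin{Thm}[{Costa and Escada~\cite[Theorem~7.2]{CE}}]\label{t:main}
  Let $\pv V$ be a pseudovariety of semigroups closed under
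  bideterministic product. Suppose that the factorizations
  \[
    \pi=u_0\pi_1u_1\cdots\pi_nu_n,
    \qquad
    \rho=v_0\rho_1v_1\cdots\rho_mv_m
  \]
  are multiregularly organized in $\pv V$ and have short
  $\pv V$-breaks. If $\pv V\models\pi=\rho$, then $n=m$, $u_i=v_i$ for
  $0\le i\le n$, and $\pv V\models\pi_j=\rho_j$ for $1\le j\le n$.
\end{Thm}

\begin{proof}
  Project the factorization of $\pi$ to $\Om AV$ and spell out the
  words $u_i$. Insert a block $1$ between consecutive letters of each
  $u_i$, at the beginning if $u_0\ne1$, and at the end if $u_n\ne1$.
  As $u_1,\dots,u_{n-1}$ are nonempty, the result is a marked
  factorization of $[\pi]_{\pv V}$. It is reduced: the required
  inequalities are automatic at the blocks $1$, and they are the short
  breaks at the other blocks. It also determines $n$, the
  $[\pi_j]_{\pv V}$ and the $u_i$. Indeed, the $[\pi_j]_{\pv V}$ are
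  its blocks other than $1$, and the $u_i$ are the words read before,
  between and after them. Do the same for $\rho$, and apply
  Proposition~\ref{p:unique}.
\end{proof}

\begin{Remark}
  Multiregularity was used only to choose the words $w_j$. The same
  proof therefore works when the blocks are limits of multiregular
  elements, since their images under $\pv V$-quotients are still
  multiregular.
\end{Remark}

\section{Bases of multiregular pseudoidentities}\label{s:bases}

Call a pseudoidentity \emph{multiregular} if both its sides are
multiregular elements of a free profinite semigroup $\Om XS$. One
direction of the characterization holds for all pseudovarieties
(cf.~\cite[Proposition~5.8]{CE}), and it follows directly from the
pumping lemma.

\begin{Prop}\label{p:converse}
  A pseudovariety $\pv V$ with a basis of multiregular
  pseudoidentities is closed under bideterministic product.
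\end{Prop}

\begin{proof}
  Let $L=PaQ$ be bideterministic, where each of $P$ and $Q$ is
  $\pv V$-recognizable or equal to $\{1\}$. Let
  $\eta\colon A^+\to S_L$ be the syntactic homomorphism of the
  rational language $L$. Let $\varphi\colon A^+\to S$, with
  $S\in\pv V$, recognize those of $P$ and $Q$ that differ from
  $\{1\}$. Put $\psi=(\eta,\varphi)$ and $T=\psi(A^+)$. We show that
  $S_L$ satisfies each pseudoidentity $\pi=\rho$ of the basis.

  Take an evaluation of the variables in $S_L$ and lift it to $T$. The
  values of $\pi$ and $\rho$ in $T$ are multiregular, so they are
  $\psi(u)$ and $\psi(v)$ for some concatenations $u$ and $v$ of
  $\psi$-regular words. Since $S\in\pv V$, we have
  $\varphi(u)=\varphi(v)$. Suppose that $xuy=paq$, with $x,y\in A^*$,
  $p\in P$ and $q\in Q$. By Lemma~\ref{l:pump}, the factor $u$ lies
  inside $p$ or inside $q$. Replacing it by $v$ keeps that word in $P$
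  or in $Q$, respectively, so $xvy\in L$. By symmetry, $xuy\in L$ if
  and only if $xvy\in L$. Hence $\eta(u)=\eta(v)$, as required.
\end{proof}

In a profinite semigroup, write $s^{\omega+i}=\lim_n s^{n!+i}$. The
pseudovariety $\pv{DS}$ consists of the finite semigroups whose
regular $\mathcal J$-classes are subsemigroups. It is defined by the
multiregular pseudoidentity
\begin{equation}\label{eq:DS}
  ((xy)^\omega(yx)^\omega(xy)^\omega)^\omega=(xy)^\omega.
\end{equation}
We need two classical facts about a pseudovariety
$\pv W\subseteq\pv{DS}$; see~\cite[Section~4]{AA}
and~\cite[Chapter~8, in particular Theorem~8.1.11]{Almeida}.
\begin{itemize}
\item[(D1)] Every element of $\Om AW$ is a finite product of letters
  and regular elements. In other words, it has a marked factorization.
\item[(D2)] Every regular element $x$ of $\Om AW$ satisfies
  $x=x^{\omega+1}$.
\end{itemize}
By (D2), every multiregular element of $\Om AW$ is the image of a
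multiregular pseudoword, namely one of the form
$\pi_1^{\omega+1}\cdots\pi_h^{\omega+1}$.

The next theorem is~\cite[Theorem~7.4]{CE}, where it is stated for
pseudovarieties containing the pseudovariety $\pv{Sl}$ of finite
semilattices.

\begin{Thm}\label{t:basis}
  For a pseudovariety $\pv V\subseteq\pv{DS}$, the following are
  equivalent:
  \begin{enumerate}
  \item\label{i:closed} $\pv V$ is closed under bideterministic
    product;
  \item\label{i:inDS} $\pv V$ has a basis of pseudoidentities
    $\pi=\rho$ in which $[\pi]_{\pv{DS}}$ and $[\rho]_{\pv{DS}}$ are
    multiregular;
  \item\label{i:multi} $\pv V$ has a basis of multiregular
    pseudoidentities.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Condition~\eqref{i:multi} clearly implies~\eqref{i:inDS}, and it
  implies~\eqref{i:closed} by Proposition~\ref{p:converse}. To pass
  from~\eqref{i:inDS} to~\eqref{i:multi}, replace each side by a
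  multiregular pseudoword equal to it over $\pv{DS}$, and add the
  pseudoidentity~\eqref{eq:DS}.

  Now assume~\eqref{i:closed}. Let $\pv W$ be defined by all the
  multiregular pseudoidentities valid in $\pv V$, so that
  $\pv V\subseteq\pv W\subseteq\pv{DS}$. By Reiterman's theorem, to
  prove $\pv V=\pv W$ it suffices to show that the natural projection
  $p\colon\Om AW\to\Om AV$ is injective for every $A$. It is injective
  on multiregular elements, by the definition of $\pv W$, because
  these lift to multiregular pseudowords.

  Given $x\in\Om AW$, use (D1) to choose a marked factorization
  $x=x_0a_1x_1\cdots a_kx_k$ with $k$ minimal. We claim that its image
  under $p$ is reduced. If not then, up to left-right duality,
  $p(x_{i-1})=p(x_{i-1}a_iz)$ for some $i$ and some $z\in(\Om AW)^I$.
  This forces $x_{i-1}\ne1$, and it gives $p(x_{i-1})=p(x_{i-1}e)$ for
  the idempotent $e=(a_iz)^\omega$. Both $x_{i-1}$ and $x_{i-1}e$ are
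  multiregular, so they are equal. Moreover, $ea_i$ is regular, since
  $ea_i=ea_i\cdot z(a_iz)^{\omega-1}\cdot ea_i$. Thus
  $x_{i-1}a_ix_i=x_{i-1}(ea_i)x_i$ is multiregular and can serve as a
  single block. This contradicts the minimality of $k$, and proves the
  claim.

  If $p(x)=p(y)$, then minimal marked factorizations of $x$ and $y$
  project to reduced marked factorizations of the same element. These
  coincide by Proposition~\ref{p:unique}. As $p$ is injective on
  blocks, we conclude that $x=y$.
\end{proof}

\end{document}
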